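\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}

\title{Functional estimation in log-concave location families:\\
a short proof by leaving one observation out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat\theta$ be the maximum likelihood estimator computed from $n$ independent
observations with log-concave density $e^{-V(x-\theta)}$ in $\R^d$, and let $f$ be a
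functional of H\"older smoothness $s$. Koltchinskii and Wahl proved that the iterated
bootstrap estimator $f_k(\hat\theta)$ of $f(\theta)$ has an error which equals the average
of the efficient influence function up to a small remainder. We give a short elementary
proof of their theorem. It rests on one deterministic bound for a Newton step, applied
first at the true parameter and then at the estimator computed from $n-1$ observations.
Neither isoperimetry, nor a Poincar\'e inequality, nor a truncation of $\hat\theta$ is
needed. The conclusion is also stronger: the remainder is of order
$\sqrt d/n+(d/n)^{s/2}$ in the $\psi_1$-norm rather than the $\psi_{2/3}$-norm, and the
Poincar\'e constant of the noise does not enter the bound.
\end{abstract}

\section{Introduction}

Let $e^{-V}$ be a probability density on $\R^d$, where $V:\R^d\to\R$ is known and
strictly convex. We observe $X_j=\theta+\xi_j$, $j=1,\dots,n$, where $\xi_1,\xi_2,\dots$
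are independent copies of a random vector $\xi$ with this density, and we wish to estimate
$f(\theta)$ for a given smooth $f:\R^d\to\R$. For $N\ge1$, put
\[
\ell_N(u):=\frac1N\sum_{j=1}^N V(\xi_j-u),\qquad
\vartheta_N:=\operatorname*{argmin}_{u\in\R^d}\ell_N(u).
\]
A log-concave density decays at least exponentially \cite[Lemma 2.2.1]{BGVV}, so the
minimizer exists, and strict convexity makes it unique. The maximum likelihood estimator
(MLE) is $\hat\theta=\theta+\vartheta_n$. Under Assumption~\ref{ass} below, integration by
parts gives $\E V'(\xi)=0$ and the two usual expressions for the Fisher information,
\[
\I:=\E\,V'(\xi)\otimes V'(\xi)=\E\,V''(\xi).
\]
The classical linear approximation of $\hat\theta-\theta$ is the centered random vector
\[
\zeta:=-\I^{-1}\ell_n'(0)=\frac1n\sum_{j=1}^n\I^{-1}V'(\xi_j).
\]

When $d$ is large, the bias of $f(\hat\theta)$ can exceed its standard deviation. The
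iterated bootstrap of Hall and Martin \cite{HM} corrects it as follows. For a bounded
function $g$, the bias of $g(\hat\theta)$ at the parameter value $x$ is
\begin{equation}\label{eq:B}
(\B g)(x):=\E\,g(x+\vartheta_n)-g(x).
\end{equation}
One sets $f_k:=\sum_{j=0}^k(-1)^j\B^jf$ and estimates $f(\theta)$ by $f_k(\hat\theta)$.
The high-dimensional theory of these estimators was developed by Koltchinskii \cite{K} and
by Koltchinskii and Zhilova \cite{KZ1,KZ2}. For the present model, Koltchinskii and Wahl
\cite{KW} showed that $f_k(\hat\theta)-f(\theta)$ is close to
$\langle f'(\theta),\zeta\rangle$, and deduced minimax optimality and asymptotic
efficiency.

The longest part of their proof is a concentration inequality for the remainder of the
linearization of $g(\hat\theta)$. They derive it from an $L_p$ Poincar\'e inequality, which
requires Lipschitz bounds for the MLE as a function of the data. These bounds hold only on
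a good set. The MLE is therefore smoothly truncated, and the bias reduction is carried out
for the truncated estimator and then transferred back.

We avoid all of this by means of two observations. First, if $g'$ is Lipschitz, one Newton
step describes the effect of adding an observation accurately enough for an inequality of
Efron--Stein type to give the required concentration. Second, every term of $f_k$ other
than $\B^kf$ does have a Lipschitz gradient, while $\B^kf$ is so small that it needs no
concentration inequality at all.

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix
or multilinear form, and $\preceq$ is the positive semidefinite order. We write
$A\lesssim B$ if $A\le CB$ with $C$ depending only on the constants $L,M,m$ of
Assumption~\ref{ass} and, in Sections \ref{sec:main} and~\ref{sec:bias}, on $s$. We
abbreviate
\[
\delta:=\sqrt{d/n}.
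\]
Numbered statements of \cite{KW} refer to its arXiv version.

\section{Main results}\label{sec:main}

We use the norms of \cite{KW}. For a random variable $Z$ and $\alpha>0$, let
$\|Z\|_{\psi_\alpha}:=\sup_{p\ge1}p^{-1/\alpha}\|Z\|_{L_p}$. For $\sigma=l+\rho$ with an
integer $l\ge0$ and $\rho\in(0,1]$, let
\[
\|g\|_{C^\sigma}:=\max_{0\le j\le l}\sup_x\|g^{(j)}(x)\|\ \vee\
\sup_{x\ne y}\frac{\|g^{(l)}(x)-g^{(l)}(y)\|}{\|x-y\|^\rho}.
\]
Thus $g\in C^2$ means that $g$ is bounded and $g'$ is bounded and Lipschitz. Treating
$\|x-y\|\le1$ and $\|x-y\|>1$ separately, one sees that
\begin{equation}\label{eq:embed}
\|g\|_{C^{\sigma'}}\le2\|g\|_{C^\sigma},\qquad 0<\sigma'\le\sigma .
\end{equation}
Our hypothesis on $V$ is Assumption 1 of \cite{KW}.

\begin{assumption}\label{ass}
The function $V$ is strictly convex and twice continuously differentiable, and there are
$L,M,m>0$ such that, for all $x,y\in\R^d$,
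\[
\|V''(x)\|\le M,\qquad \|V''(x)-V''(y)\|\le L\|x-y\|,\qquad \I\succeq mI_d.
\]
\end{assumption}

It is in force for the rest of the paper.

\begin{theorem}\label{th:main}
Let $f\in C^s$, where $s=k+1+\rho$ with an integer $k\ge0$ and $\rho\in(0,1]$. Then, for all
$d,n\ge1$ and $\theta\in\R^d$,
\[
\Bigl\|f_k(\hat\theta)-f(\theta)
-\frac1n\sum_{j=1}^n\langle V'(\xi_j),\I^{-1}f'(\theta)\rangle\Bigr\|_{\psi_1}
\lesssim\|f\|_{C^s}\Bigl[\frac{\sqrt d}{n}+\Bigl(\frac dn\Bigr)^{s/2}\Bigr].
\]
\end{theorem}

Let $c(V)$ be the Poincar\'e constant of $\xi$, that is, the least $c$ such that
$\operatorname{Var}g(\xi)\le c\,\E\|g'(\xi)\|^2$ for all locally Lipschitz $g$. The main
result of \cite{KW}, Theorem 2.2 there, is the following bound under the condition
$d\le\gamma n$, where $\gamma=\gamma(L,M,m)\le1$.

\begin{corollary}[Koltchinskii and Wahl]\label{cor:KW}
For $f$ as in Theorem~\ref{th:main}, $d\le n$ and all $\theta\in\R^d$,
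\[
\Bigl\|f_k(\hat\theta)-f(\theta)
-\frac1n\sum_{j=1}^n\langle V'(\xi_j),\I^{-1}f'(\theta)\rangle\Bigr\|_{\psi_{2/3}}
\lesssim\|f\|_{C^s}\Bigl[\sqrt{\frac{c(V)}n}\Bigl(\frac dn\Bigr)^{\rho/2}
+\Bigl(\frac dn\Bigr)^{s/2}\Bigr].
\]
\end{corollary}

\begin{proof}
Taking $g=\langle V',u\rangle$ with $\|u\|=1$ in the definition of $c(V)$ gives
$m\le c(V)M^2$. Hence $\sqrt d/n=\delta/\sqrt n\lesssim\sqrt{c(V)/n}\,\delta^\rho$. It
remains to note that $\|\cdot\|_{\psi_{2/3}}\le\|\cdot\|_{\psi_1}$.
\end{proof}

The next bound was obtained in \cite[Proposition 2.1]{KW} under two more conditions: that
$d\lesssim n^\alpha$ for some $\alpha<1$, and that the covariance $\Sigma$ of $\xi$ has
bounded norm. A matching minimax lower bound is \cite[Proposition 2.2]{KW}.

\begin{corollary}
If $s=k+1+\rho$ as above and $\|f\|_{C^s}\le1$, then for all $d,n\ge1$ and $\theta\in\R^d$,
\[
\|f_k(\hat\theta)-f(\theta)\|_{L_2}\lesssim
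\Bigl(\frac1{\sqrt n}\vee\Bigl(\frac dn\Bigr)^{s/2}\Bigr)\wedge1.
\]
\end{corollary}

\begin{proof}
The bound by a constant holds because $|\B^jf|\le2^j$, and it suffices when $d>n$. For
$d\le n$, use Theorem~\ref{th:main}, $\sqrt d/n\le n^{-1/2}$ and
$\E\langle f'(\theta),\zeta\rangle^2\le(mn)^{-1}$.
\end{proof}

\begin{remark}
Several ingredients below are known, and we prove them only to keep the paper
self-contained. Lemma~\ref{lem:moments} is a moment form of bounds in
\cite[Section 3]{KW}; for the estimate of the Laplace transform of the score used in its
proof, see Negrea \cite{N} and Altschuler and Chewi \cite{AC}. Lemma~\ref{lem:newton} is a
bound of Newton--Kantorovich type. It is close to those of Kuchibhotla \cite{Ku}, who also
exploits the freedom to choose the starting point, and it uses convexity for localization
in the spirit of Hjort and Pollard \cite{HP}. Lemma~\ref{lem:ES} is an $L_p$ version of the
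Efron--Stein inequality \cite{ES}, obtained from a martingale inequality of Rio \cite{Rio}.
The plan of proving concentration for a Taylor remainder, and the principle that $\B$
trades one derivative for a factor $\delta$, come from \cite{K,KZ1,KW}. Leave-one-out
expansions are a standard tool for high-dimensional $M$-estimators: see El Karoui \cite{EK},
who combines them with the Efron--Stein inequality, Lin et al.\ \cite{LSMDW}, who use them
to study the jackknife for smooth functionals, and Louart \cite{Lo}. The contribution here
is Theorem~\ref{th:conc} and the decomposition \eqref{eq:decomp}, which together replace
the Poincar\'e argument of \cite{KW}.
\end{remark}

\begin{remark}
Koltchinskii and Li \cite{KL} and Chang and Kuchibhotla \cite{CK} also dispense with
functional inequalities, but for different estimators, built from Taylor expansions and
sample splitting. The recent preprints \cite{BKL,BK} present proofs of the
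Kannan--Lov\'asz--Simonovits conjecture, by which $c(V)$ is at most a universal multiple of
$\|\Sigma\|$. That result improves the bound of \cite{KW} without shortening its proof, and
we do not use it.
\end{remark}

\section{Error bounds for the MLE}

For a differentiable function $g$, define the remainder of its linearization,
\[
R(g):=g(\vartheta_n)-g(0)-\langle g'(0),\zeta\rangle .
\]
We also put $\Lambda_N:=\|\ell_N'(0)\|+\|\ell_N''(0)-\I\|$. This section proves the
following bounds.

\begin{theorem}\label{th:mle}
For all $N\ge1$, we have $\|\vartheta_N\|\wedge1\lesssim\Lambda_N$. For all $\rho\in(0,1]$,
$g\in C^{1+\rho}$ and $p\ge1$,
\begin{equation}\label{eq:crude}
\|R(g)\|_{L_p}\lesssim\|g\|_{C^{1+\rho}}\Bigl(\frac{d+p}n\Bigr)^{(1+\rho)/2}.
\end{equation}
\end{theorem}

The proof combines a probabilistic lemma with a deterministic one.

\begin{lemma}\label{lem:moments}
For all $N\ge1$, $p\ge1$ and $u\in\R^d$,
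\[
\|\langle\ell_N'(0),u\rangle\|_{L_p}\lesssim\sqrt{\frac pN}\,\|u\|,
\qquad
\|\Lambda_N\|_{L_p}\lesssim\sqrt{\frac{d+p}N}.
\]
\end{lemma}

\begin{proof}
By Taylor's formula, $\langle V'(x),u\rangle-V(x)\le-V(x-u)+M\|u\|^2/2$. Exponentiating and
integrating in $x$ gives
\[
\E\,e^{\langle V'(\xi),u\rangle}\le e^{M\|u\|^2/2},\qquad u\in\R^d.
\]
By independence, $\langle\ell_N'(0),u\rangle$ is subgaussian with variance proxy
$M\|u\|^2/N$, which gives the first bound. For a unit vector $u$, the variable
$\langle V''(\xi)u,u\rangle$ lies in $[0,M]$ and has mean $\langle\I u,u\rangle$. So
Hoeffding's inequality gives
$\|\langle(\ell_N''(0)-\I)u,u\rangle\|_{L_p}\lesssim\sqrt{p/N}$.

Let $U$ be a $1/4$-net of the unit sphere with at most $9^d$ points. Then
$\Lambda_N\le4\max_{u\in U}Z_u$, where
$Z_u:=|\langle\ell_N'(0),u\rangle|+|\langle(\ell_N''(0)-\I)u,u\rangle|$
(see \cite[Sections 4.2 and 4.4]{Ve}). With $q=d+p$, we get
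\[
\|\Lambda_N\|_{L_p}\le4\Bigl(\sum_{u\in U}\E Z_u^q\Bigr)^{1/q}
\le36\max_{u\in U}\|Z_u\|_{L_q}\lesssim\sqrt{q/N}.\qedhere
\]
\end{proof}

\begin{lemma}[One Newton step]\label{lem:newton}
Let $\ell:\R^d\to\R$ be a convex function with $L$-Lipschitz Hessian, attaining its minimum
at $b$. Let $a\in\R^d$, let $A\succeq\frac m2I_d$ be a symmetric matrix, and put
\[
\lambda:=\|\ell'(a)\|+\|\ell''(a)-A\|.
\]
Then $\|b-a\|\wedge1\lesssim\lambda$. Moreover, if $\rho\in(0,1]$ and
$\|g\|_{C^{1+\rho}}\le1$, then
\[
\bigl|g(b)-g(a)+\langle g'(a),A^{-1}\ell'(a)\rangle\bigr|\lesssim\lambda^{1+\rho}.
\]
\end{lemma}

\begin{proof}
Let $r:=m/(8L)$ and $\lambda_0:=(m/8)\wedge(mr/8)$. If $\lambda>\lambda_0$, both claims are
trivial, since their left-hand sides are at most $1$ and $2+2\lambda/m$.

Suppose that $\lambda\le\lambda_0$. Then $\ell''\succeq\frac m4I_d$ on the ball of radius
$r$ around $a$, and $\ell''\succeq0$ everywhere. Put $h:=b-a$ and
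$H:=\int_0^1\ell''(a+th)\,dt$. Since $\ell'(b)=0$, we have $Hh=-\ell'(a)$, and therefore
\[
\lambda\|h\|\ge\langle Hh,h\rangle\ge\frac m4\,\|h\|\,(\|h\|\wedge r).
\]
Thus $\|h\|\wedge r\le4\lambda/m\le r/2$, which forces $\|h\|\le4\lambda/m$. This proves the
first claim. It also gives
\[
\|h+A^{-1}\ell'(a)\|=\|A^{-1}(A-H)h\|\le\frac2m(\lambda+L\|h\|)\|h\|
\lesssim\lambda^2\lesssim\lambda^{1+\rho}.
\]
The second claim now follows from $\|g'(a)\|\le1$ and
$|g(b)-g(a)-\langle g'(a),h\rangle|\le\|h\|^{1+\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mle}]
Apply Lemma~\ref{lem:newton} with $\ell=\ell_N$, $a=0$ and $A=\I$, so that
$\lambda=\Lambda_N$. This gives the first claim and, for $N=n$, the bound
$|R(g)|\lesssim\|g\|_{C^{1+\rho}}\Lambda_n^{1+\rho}$. Since
$\|\Lambda_n^{1+\rho}\|_{L_p}\le\|\Lambda_n\|_{L_{2p}}^{1+\rho}$, Lemma~\ref{lem:moments}
yields \eqref{eq:crude}.
\end{proof}

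\section{Concentration bounds}

For $g\in C^2$, Theorem~\ref{th:mle} says that $R(g)$ is of order $d/n$. We now show that
its fluctuations obey a bound smaller by a factor $\sqrt d$.

\begin{theorem}\label{th:conc}
There is $\gamma_0\in(0,1/2]$, depending only on $L,M,m$, such that for $d\le\gamma_0n$,
$g\in C^2$ and $p\ge2$,
\[
\|R(g)-\E R(g)\|_{L_p}\lesssim p\,\|g\|_{C^2}\frac{\sqrt d}n.
\]
\end{theorem}

We need one general fact about functions of independent variables.

\begin{lemma}\label{lem:ES}
Let $p\ge2$ and let $Z,Z_1,\dots,Z_n\in L_p$ be functions of $\xi_1,\dots,\xi_n$ such that
$Z_j$ does not depend on $\xi_j$. Then
\[
\|Z-\E Z\|_{L_p}^2\le4(p-1)\sum_{j=1}^n\|Z-Z_j\|_{L_p}^2 .
\]
\end{lemma}

\begin{proof}
If $X,Y\in L_p$ and $\E(Y\mid X)=0$, then Rio's inequality \cite{Rio} states that
\begin{equation}\label{eq:rio}
\|X+Y\|_{L_p}^2\le\|X\|_{L_p}^2+(p-1)\|Y\|_{L_p}^2 .
\end{equation}
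To check it, assume that $\|X\|_{L_p}>0$ and put $F(t):=\E|X+tY|^p$. This convex function
has $F'(0)=0$, so $F\ge F(0)>0$. By H\"older's inequality,
$(F^{2/p})''\le\frac2pF^{2/p-1}F''\le2(p-1)\|Y\|_{L_p}^2$, and Taylor's formula for
$F^{2/p}$ gives \eqref{eq:rio}.

Write $\E_j$ for the expectation given $\xi_1,\dots,\xi_j$. Then $Z-\E Z$ is the sum of the
martingale differences $D_j:=(\E_j-\E_{j-1})Z=(\E_j-\E_{j-1})(Z-Z_j)$, and
$\|D_j\|_{L_p}\le2\|Z-Z_j\|_{L_p}$. Apply \eqref{eq:rio} successively to the partial sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conc}]
Assume that $\|g\|_{C^2}\le1$ and write $R:=R(g)$. If $p>\sqrt d$, then $d+p\le2p\sqrt d$ and
the claim follows from \eqref{eq:crude}. So let $2\le p\le\sqrt d$. Put
\[
a:=\vartheta_{n-1},\quad A:=\ell_{n-1}''(a),\quad\Lambda:=\Lambda_{n-1},\quad
\eta:=V'(\xi_n),\quad w_0:=\I^{-1}g'(0).
\]
The variable $R^-:=g(a)-g(0)-n^{-1}\sum_{j<n}\langle V'(\xi_j),w_0\rangle$ does not depend on
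$\xi_n$, and
\begin{equation}\label{eq:diff}
n(R-R^-)=n\bigl(g(\vartheta_n)-g(a)\bigr)-\langle\eta,w_0\rangle .
\end{equation}
We will show that
\begin{equation}\label{eq:goal}
n\|R-R^-\|_{L_p}\lesssim\sqrt p\,\delta .
\end{equation}
Since $R$ is symmetric in $\xi_1,\dots,\xi_n$, the same bound holds when any other
observation is left out. Lemma~\ref{lem:ES} then gives
$\|R-\E R\|_{L_p}\lesssim\sqrt{pn}\cdot\sqrt p\,\delta/n=p\sqrt d/n$, as required.

\emph{The first $n-1$ observations.} We have $\|a\|\wedge1\lesssim\Lambda$ by
Theorem~\ref{th:mle}, and $\|A-\I\|\le\Lambda+L\|a\|$. Hence there is $\kappa>0$, depending
only on $L,M,m$, such that on the event $G:=\{\Lambda\le\kappa\}$,
\[
\|a\|\le1,\qquad A\succeq\tfrac m2I_d,\qquad\|a\|+\|A-\I\|\lesssim\Lambda .
\]
Let $w:=A^{-1}g'(a)$ on $G$ and $w:=w_0$ on $G^c$. Then $w$ and $\Lambda$ are independent of
$\eta$, and $\|w\|\le2/m$. On $G$ we have $\I(w-w_0)=(\I-A)w+g'(a)-g'(0)$. Therefore, on
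both $G$ and $G^c$,
\begin{equation}\label{eq:w}
\|w-w_0\|\lesssim\Lambda .
\end{equation}
Lemma~\ref{lem:moments} with $q:=\gamma_0n\ge d$ gives $\|\Lambda\|_{L_q}\le C\sqrt{\gamma_0}$,
where $C$ does not depend on $\gamma_0$. We fix $\gamma_0\le1/2$ so that
$C\sqrt{\gamma_0}\le\kappa/e$. By Markov's inequality, $\PP(G^c)\le e^{-\gamma_0n}$.

\emph{Adding the last observation.} Since
$\ell_n=\frac{n-1}n\ell_{n-1}+\frac1nV(\xi_n-\cdot)$ and $\ell_{n-1}'(a)=0$,
\[
\ell_n'(a)=-\frac1nV'(\xi_n-a),\qquad \ell_n''(a)-A=\frac1n\bigl(V''(\xi_n-a)-A\bigr).
\]
Note also that $\|V'(\xi_n-a)-\eta\|\le M\|a\|$ and $\|A\|\le M$. On $G$,
Lemma~\ref{lem:newton} thus applies to $\ell_n$, $a$ and $A$ with $\rho=1$ and
$\lambda\lesssim(1+\|\eta\|)/n$. It gives
\[
\bigl|n\bigl(g(\vartheta_n)-g(a)\bigr)-\langle\eta,w\rangle\bigr|
\lesssim\Lambda+\frac{1+\|\eta\|^2}n\qquad\text{on }G.
\]
On $G^c$, the right-hand side of \eqref{eq:diff} is bounded in absolute value by
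$2n+\|\eta\|/m\lesssim n+\|\eta\|^2/n$. In both cases,
\begin{equation}\label{eq:pointwise}
n|R-R^-|\lesssim|\langle\eta,w-w_0\rangle|+\Lambda+\frac{1+\|\eta\|^2}n+n\mathbf 1_{G^c}.
\end{equation}

\emph{Taking norms.} As $p\le d$, Lemma~\ref{lem:moments} gives
$\|\Lambda\|_{L_p}\lesssim\delta$. The vector $\eta$ is distributed as $-\ell_1'(0)$, so the
case $N=1$ of that lemma applies to it. Using it conditionally on $\xi_1,\dots,\xi_{n-1}$,
together with \eqref{eq:w}, we get
\[
\|\langle\eta,w-w_0\rangle\|_{L_p}\lesssim\sqrt p\,\|\Lambda\|_{L_p}\lesssim\sqrt p\,\delta .
\]
The same case bounds the $L_p$-norm of the third term in \eqref{eq:pointwise} by a constant
times $(d+p)/n\le2\delta$. Finally, since $p\le\sqrt n$, the last term has norm at most
$ne^{-\gamma_0\sqrt n}\lesssim n^{-1/2}\le\delta$. This proves \eqref{eq:goal}.
\end{proof}

\section{Bias reduction}\label{sec:bias}

One property of the operator $\B$ is all that remains to be established.

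\begin{lemma}\label{lem:B}
For all $\sigma>0$ and $g\in C^{\sigma+1}$, we have
$\|\B g\|_{C^\sigma}\lesssim\delta\,\|g\|_{C^{\sigma+1}}$.
\end{lemma}

\begin{proof}
For $h\in\R^d$, let $g_h:=g(\cdot+h)-g=\int_0^1\langle g'(\cdot+th),h\rangle\,dt$. The first
expression and \eqref{eq:embed} give $\|g_h\|_{C^\sigma}\le4\|g\|_{C^{\sigma+1}}$. The second
gives $\|g_h\|_{C^\sigma}\le\|h\|\,\|g\|_{C^{\sigma+1}}$. By \eqref{eq:B},
$\B g=\E\,g_{\vartheta_n}$, and we may differentiate under the expectation because the
derivatives involved are bounded. Hence
\[
\|\B g\|_{C^\sigma}\le4\|g\|_{C^{\sigma+1}}\,\E(\|\vartheta_n\|\wedge1),
\]
and $\E(\|\vartheta_n\|\wedge1)\lesssim\E\Lambda_n\lesssim\delta$ by Theorem~\ref{th:mle} and
Lemma~\ref{lem:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\B$ commutes with translations, we may assume that $\theta=0$. We may also assume that
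$\|f\|_{C^s}\le1$. It suffices to show that
$W:=f_k(\vartheta_n)-f(0)-\langle f'(0),\zeta\rangle$ satisfies
\[
\|W\|_{L_p}\lesssim p\,\bigl(\sqrt d/n+\delta^s\bigr),\qquad p\ge2 .
\]
By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:zeta}
\|\langle u,\zeta\rangle\|_{L_p}\lesssim\sqrt{p/n}\,\|u\|,\qquad u\in\R^d .
\end{equation}
If $d>\gamma_0n$, then $|f_k|\le2^{k+1}$ and \eqref{eq:zeta} give
$\|W\|_{L_p}\lesssim\sqrt p\lesssim p\,\delta^s$.

Now let $d\le\gamma_0n$, and put $f_{-1}:=0$. By Lemma~\ref{lem:B},
$\|\B^jf\|_{C^{s-j}}\lesssim\delta^j$ for $0\le j\le k$. Since $s-j>2$ for $j<k$ and
$\delta\le1$, it follows from \eqref{eq:embed} that
\begin{equation}\label{eq:three}
\|f_{k-1}\|_{C^2}\lesssim1,\qquad\|\B^kf\|_{C^{1+\rho}}\lesssim\delta^k,\qquad
\|f_k'(0)-f'(0)\|\lesssim\delta .
\end{equation}
The sum $f_{k-1}+\B f_{k-1}$ telescopes to $f-(-1)^k\B^kf$, which means that
$\E f_{k-1}(\vartheta_n)=f(0)-(-1)^k(\B^kf)(0)$. Consequently,
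\[
f_k(\vartheta_n)-f(0)=\bigl[f_{k-1}(\vartheta_n)-\E f_{k-1}(\vartheta_n)\bigr]
+(-1)^k\bigl[(\B^kf)(\vartheta_n)-(\B^kf)(0)\bigr].
\]
Inserting the definition of $R$ in both brackets and using $\E\zeta=0$, we obtain
\begin{equation}\label{eq:decomp}
W=\bigl[R(f_{k-1})-\E R(f_{k-1})\bigr]+(-1)^kR(\B^kf)+\langle f_k'(0)-f'(0),\zeta\rangle .
\end{equation}
Apply Theorem~\ref{th:conc} to the first term, \eqref{eq:crude} to the second and
\eqref{eq:zeta} to the third. In view of \eqref{eq:three} and $d+p\le2pd$,
\[
\|W\|_{L_p}\lesssim p\,\frac{\sqrt d}n+\delta^k\,(p\delta^2)^{(1+\rho)/2}+\delta\sqrt{\frac pn}
\lesssim p\,\Bigl(\frac{\sqrt d}n+\delta^s\Bigr).\qedhere
\]
\end{proof}

\end{document}
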